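\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Condensation of the unitary {\it p}-wave Fermi gas in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional two-component Fermi gas at $p$-wave unitarity has a phase transition at a nonzero temperature $T_{\rm c}$, a universal multiple of the Fermi temperature.
The partition function is mapped exactly onto a gas of Brownian loops with positive weights.
The equation of state is analytic for chemical potential $\mu<0$ and ends at $\mu=0$ with a finite density.
Below $T_{\rm c}$ the pressure is independent of the density, and a fraction $1-\sqrt{T/T_{\rm c}}$ of the atoms forms a single droplet with alternating spins, whose length grows as the cube root of the system size.
We also obtain the exact third-order virial coefficient, $b_3=5\sqrt3/72$, and show that the Bertsch parameter is zero.
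The latter result disproves the conjecture that this gas shares the Bertsch parameter of the three-dimensional unitary Fermi gas.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}
At a scattering resonance of negligible range, the equation of state of a gas depends only on the ratio of the chemical potential $\mu$ to the temperature $T$~\cite{Ho}.
The best-known example is the three-dimensional unitary Fermi gas.
Its ground-state energy is a universal fraction $\xi_{\rm B}$ (the Bertsch parameter) of the ideal-gas value, and it becomes superfluid at a universal fraction of the Fermi temperature $T_{\rm F}$~\cite{Ku}.
A one-dimensional analogue exists for four-component fermions~\cite{NishidaSon}, and lattice simulations found nearly the same $\xi_{\rm B}$ there~\cite{Endres}.

Tajima, Tsutsui, Doi, and Iida~\cite{Tajima} studied a simpler one-dimensional unitary gas, made of two components with a resonant $p$-wave interaction~\cite{Cui} between them.
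They found that the second-order virial coefficient vanishes, and they computed the equation of state in the $T$-matrix approximation up to $\mu/T\simeq1.5$.
They regarded the instability met at that point as an artifact, since no transition is expected in one dimension~\cite{MW}.
From a Hartree-like estimate, $\xi_{\rm B}\simeq0.424$, they conjectured that $\xi_{\rm B}$ equals its three-dimensional value.
We know of no later determination of the thermodynamics of this gas.

More is known about related models.
Spinless fermions at a $p$-wave resonance map onto the ideal Bose gas~\cite{Cheon,GO}, and so have zero ground-state energy and no transition at $T>0$.
Their field theory requires a three-body coupling~\cite{Sekino,LiuHu}.
A zero-energy ground state is also known for two Bose gases with a resonant interspecies $p$-wave interaction~\cite{Girardeau}.
Few-body spectra and ground states have been obtained for two mutually impenetrable ideal Bose gases~\cite{Zinner,Dehkharghani}, a system that turns out to have the same spectrum as ours.
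Finally, an ideal Bose gas in one dimension condenses if it is cut into pieces by frozen random impurities, as in the Luttinger-Sy model~\cite{LS}.

In this work we determine the phase structure of the gas of Ref.~\cite{Tajima} at all temperatures.
The main result is that it condenses at $T_{\rm c}>0$, although it has only contact interactions and no disorder.
Thermally excited spin defects take the place of the impurities of the Luttinger-Sy model.
The proof combines several existing ideas: the loop representation of the Bose gas~\cite{Ginibre}, the cluster representation of the Widom-Rowlinson model~\cite{WR,CCK}, the renewal method for one-dimensional systems~\cite{Fisher}, and the single-large-term principle for sums with stretched-exponential tails~\cite{Nagaev,Evans}.
The additional step is to control defects that move in imaginary time.

Section~\ref{sec2} defines the model and derives its loop representation.
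Section~\ref{sec3} states and discusses the results, and Sec.~\ref{sec4} concludes.
The proofs are completed in the Appendices.
We set $\hbar=k_{\rm B}=1$ and write $z=e^{\mu/T}$ and $\lambda_T=\sqrt{2\pi/mT}$.

\section{Formulation}
\label{sec2}
In position space, the two-channel Hamiltonian of Ref.~\cite{Tajima} is
\begin{align}
\label{eq:H}
H=\int dx\left[\sum_\sigma\frac{\partial\psi_\sigma^\dag\partial\psi_\sigma}{2m}
+\frac{\partial\phi^\dag\partial\phi}{4m}+\nu\phi^\dag\phi
-\Big(\frac{ig}{2}\phi^\dag\sum_\sigma\psi_{\bar\sigma}\partial\psi_\sigma+{\rm h.c.}\Big)\right].
\end{align}
Here $\psi_\sigma$ annihilates an atom of spin $\sigma$, $\bar\sigma$ is the opposite spin, and $\phi$ annihilates a closed-channel molecule.
At resonance $\nu=mg^2\Lambda/\pi$, where $\Lambda$ is the momentum cutoff, and the effective range is $r_{\rm eff}=-4/(m^2g^2)$.

The unitary gas is the limit $r_{\rm eff}\to0$, in which the interaction becomes a boundary condition.
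For an $\uparrow\downarrow$ pair, the even part of the relative wave function is free and has zero slope at contact.
At resonance the odd part also has zero slope.
The two atoms therefore reflect off each other with a Neumann condition.
Atoms of equal spin obey a Dirichlet condition, by antisymmetry.
The sequence of spins $\sigma_1,\dots,\sigma_N$ along the line is thus conserved, and the energy is
\begin{align}
\label{eq:Q}
Q[\Psi]=\frac1{2m}\sum_{\sigma_1,\dots,\sigma_N}\int_{0<x_1<\dots<x_N<L}|\nabla\Psi_{\sigma_1\dots\sigma_N}|^2\,d^Nx .
\end{align}
The function $\Psi_{\sigma_1\dots\sigma_N}$ vanishes at the two walls, and at $x_i=x_{i+1}$ whenever $\sigma_i=\sigma_{i+1}$.
Appendix~\ref{appA} derives Eq.~(\ref{eq:Q}) from Eq.~(\ref{eq:H}), including the three-body sector.
Flipping every second spin exchanges the two boundary conditions and gives the Bose mixture of Refs.~\cite{Zinner,Dehkharghani}.

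For path integrals we measure lengths in $\lambda_T$ and imaginary time in $1/T$, so that the free propagator is $t^{-1/2}e^{-\pi x^2/t}$.
The ideal Bose gas is a gas of independent loops on the space-time cylinder~\cite{Ginibre}, with measure
\begin{align}
\rho_z=\sum_{k\ge1}\frac{z^k}{k}\int dx\,\mathbb W^k_{x,x}.
\end{align}
Here $\mathbb W^k_{x,x}$ is the unnormalized Wiener measure on closed paths of duration $k$, and such a loop carries $k$ atoms.

Sorting the $N$ world lines at each instant gives the reflecting Brownian motion that represents Eq.~(\ref{eq:Q}) with Neumann conditions at all contacts.
A Dirichlet condition at $x_i=x_{i+1}$ removes the paths on which these two sorted lines touch.
A set of loops therefore contributes once for each spin sequence in which touching neighbors are antiparallel.
We call a maximal set of loops connected by intersections a {\it cluster}.
Equivalently, a cluster is a maximal run of sorted lines each of which touches the next, so clusters are ordered from left to right.
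Spins alternate within a cluster, and the first spin of each cluster is free.
The grand partition function is thus $\Xi(L)=\Xi[\text{all loops in }(0,L)]$, where for any class $\mathcal A$ of loops
\begin{align}
\label{eq:loop}
\Xi[\mathcal A]=\sum_{r\ge0}\frac1{r!}\int_{\mathcal A^r}\rho_z(d\omega_1)\cdots\rho_z(d\omega_r)\,2^{K(\omega_1,\dots,\omega_r)}
\end{align}
and $K$ is the number of clusters.
We write $\mathbb P_L$ for the corresponding probability measure.
The positions and spins at time zero are distributed as in a snapshot of the thermal state.

Adding a loop raises $K$ by at most one.
Hence, for $\mathcal A\subset\mathcal B$,
\begin{align}
\label{eq:mono}
\Xi[\mathcal A]\le\Xi[\mathcal B]\le e^{2\rho_z(\mathcal B\setminus\mathcal A)}\,\Xi[\mathcal A].
\end{align}
In particular, $\Xi(L_1+L_2)\ge\Xi(L_1)\Xi(L_2)$.
The dimensionless pressure therefore exists and is given by
\begin{align}
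\label{eq:s}
s(z)\equiv\frac{P\lambda_T}{T}=\lim_{L\to\infty}\frac{\ln\Xi(L)}{L}=\sup_L\frac{\ln\Xi(L)}{L}.
\end{align}
Without the factor $2^K$, Eq.~(\ref{eq:loop}) is the ideal Bose partition function $X(L)$, whose pressure is $s_{\rm B}(z)={\rm Li}_{3/2}(z)$ for $z\le1$.
Since $X\le\Xi\le X^2$, we have $s_{\rm B}\le s\le2s_{\rm B}$.

The projection of all loops onto the $x$ axis is a union of disjoint intervals.
We call the set of loops above one such interval a {\it rod}; it consists of one or more clusters.
Let $z^MW(d\ell,M)$ be the weight in Eq.~(\ref{eq:loop}) of a single rod with length $\ell$ and $M$ atoms, per unit length of the position of its left end.
Rods interact only by not overlapping.
Summing over sequences of rods and gaps gives, for $t>0$,
\begin{align}
\label{eq:laplace}
\hat\Xi(t)\equiv\int_0^\infty e^{-tL}\Xi(L)\,dL=\sum_{r\ge0}\frac{\hat W(t,z)^r}{t^{r+1}},
\qquad
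\hat W(t,z)=\sum_Mz^M\int e^{-t\ell}\,W(d\ell,M).
\end{align}

\section{Results}
\label{sec3}
We begin with the ground state.
Removing Dirichlet conditions from Eq.~(\ref{eq:Q}) can only lower the energy, and an alternating spin sequence has none between atoms.
For $N_\uparrow=N_\downarrow$, the ground state is therefore $\prod_i\sin(\pi x_i/L)$ with alternating spins, and
\begin{align}
\label{eq:E0}
E_0=\frac{N\pi^2}{2mL^2},\qquad \xi_{\rm B}=0 .
\end{align}
This disproves the conjecture of Ref.~\cite{Tajima}.
It also shows that $\Xi(L)$ diverges for any $\mu>0$ once $L$ is large.
These conclusions do not depend on the order of limits.
In Appendix~\ref{appA} we take the thermodynamic limit of the two-channel model first, and show that its ground-state energy density tends to zero as $r_{\rm eff}\to0$, while its pressure obeys
\begin{align}
\label{eq:limit}
\lim_{r_{\rm eff}\to0}P_{r_{\rm eff}}(\mu,T)=
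\begin{cases}P(\mu,T)&(\mu<0),\\ +\infty&(\mu>0).\end{cases}
\end{align}
The part of the $T$-matrix curve with $\mu>0$ thus has no counterpart at zero range.

At low density we write $s=2\sum_jb_jz^j$ with $b_1=1$.
Appendix~\ref{appB} recovers $b_2=0$~\cite{Tajima} and gives the next coefficient,
\begin{align}
\label{eq:b3}
b_3=\frac{5\sqrt3}{72}\simeq0.120,
\end{align}
which is $5/8$ of the ideal Fermi gas value.

We now state the main result, in three parts.

(i) {\it The density saturates.}
For $0<z\le1$, the pressure $s(z)$ is the unique positive root of
\begin{align}
\label{eq:eos}
s=\hat W(s,z),
\end{align}
and it is strictly larger than ${\rm Li}_{3/2}(z)$.
It is analytic for $0<z<1$, where the density $n\lambda_T=zs'(z)$ is strictly increasing.
As $z\to1$, $\partial n/\partial\mu$ tends to a finite positive limit, and
\begin{align}
\label{eq:const}
n\lambda_T\to\alpha_{\rm c}<\infty,\qquad s\to\eta_{\rm c},\qquad
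\zeta(3/2)<2.62\le\eta_{\rm c}\le2\zeta(3/2).
\end{align}
The proof is given in Appendices~\ref{appC}--\ref{appE}.

(ii) {\it There is exactly one phase transition.}
The canonical partition functions are supermultiplicative, as $\Xi(L)$ is.
The free energy density therefore exists, is convex in $n$, and equals $f(n,T)=\sup_{\mu\le0}[\mu n-P]$.
By (i), it is analytic for $n<n_{\rm c}=\alpha_{\rm c}/\lambda_T$ and independent of $n$ for $n\ge n_{\rm c}$.
At $n_{\rm c}$, $\partial^2f/\partial n^2$ jumps from a positive value to zero.
With $T_{\rm F}=\pi^2n^2/8m$, the transition temperature is
\begin{align}
\label{eq:Tc}
\frac{T_{\rm c}}{T_{\rm F}}=\frac{16}{\pi\alpha_{\rm c}^2}>0 .
\end{align}
For all $T\le T_{\rm c}$,
\begin{align}
\label{eq:low}
\mu=0,\qquad P=\eta_{\rm c}\frac{T}{\lambda_T},\qquad \frac EL=\frac P2 .
\end{align}

(iii) {\it The excess atoms form one droplet.}
Let $N,L\to\infty$ with $N/L\to n>n_{\rm c}$, either with unconstrained spins or with $N_\uparrow=N_\downarrow$.
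Define
\begin{align}
\label{eq:drop}
N_0=N-n_{\rm c}L\simeq N\left(1-\sqrt{T/T_{\rm c}}\right),\qquad
\ell_*=\lambda_T\left(\frac{\pi N_0}{2\delta}\right)^{1/3},\qquad
\delta=\eta_{\rm c}-\zeta(3/2).
\end{align}
With probability tending to one, a single cluster holds $N_0[1+o(1)]$ atoms and lies in an interval of length $\ell_*[1+o(1)]$.
Every other cluster holds $o(N)$ atoms.
A snapshot of the gas thus contains a macroscopic string of alternating spins within a length of order $L^{1/3}$.
The canonical partition function satisfies
\begin{align}
\label{eq:Z}
\ln Z_{N,L}=\frac{PL}{T}-\theta N_0^{1/3}[1+o(1)],\qquad
\theta=\frac32\left(\frac{\pi\delta^2}{2}\right)^{1/3}.
\end{align}
The proof is given in Appendix~\ref{appF}.

The mechanism can be seen by treating each pair of parallel neighbors as a static hard wall.
Between two walls a distance $\ell$ apart, the atoms behave as ideal bosons.
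At $z=1$ their partition function is of order $e^{\zeta(3/2)\ell}/\ell$.
Since $\int d\ell/\ell$ diverges, the entropy of the walls outweighs their cost, and they raise the pressure above the Bose value by $\delta>0$.
Long cells are then suppressed by $e^{-\delta\ell}$, while each holds only $O(\ell^2)$ atoms on average, so the density stays finite.
Additional atoms must enter the lowest level of one cell.
Placing $M$ atoms in a cell of length $\ell$ costs the free energy, in units of $T$,
\begin{align}
\label{eq:I}
I(\ell,M)=\delta\ell+\frac{\pi M}{4\ell^2}\ \ge\ \theta M^{1/3}.
\end{align}
For $M=N_0$ the minimum is at $\ell_*$, and the concavity of $M^{1/3}$ favors one droplet over several.
The same balance governs the survival of a random walk among traps~\cite{DV}.

There is no conflict with the Mermin-Wagner-Hohenberg theorem~\cite{MW}.
The droplet fills a vanishing fraction of the line and has a diverging local density, and we do not assert any broken symmetry in the surrounding gas.

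The results have two limitations.
First, $\alpha_{\rm c}$ and $\eta_{\rm c}$ are defined exactly by Eq.~(\ref{eq:eos}), but we have not evaluated them beyond the bounds in Eq.~(\ref{eq:const}).
Second, the sharp transition is proved at $r_{\rm eff}=0$, and Eq.~(\ref{eq:limit}) gives no rate of convergence.
A finite range introduces an atom-molecule repulsion, which we expect to round the transition.
Three-body effects in one dimension are typically logarithmic~\cite{Sekino,Pastukhov}, so the zero-range limit may be approached slowly.

\section{Conclusion}
\label{sec4}
We have shown that the one-dimensional unitary $p$-wave Fermi gas condenses at a nonzero universal value of $T/T_{\rm F}$.
Its equation of state is analytic above $T_{\rm c}$ and is fixed by a single constant below $T_{\rm c}$, where the excess atoms form one antiferromagnetic droplet.
Its Bertsch parameter is zero and its third-order virial coefficient is $5\sqrt3/72$.
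The same transition occurs in two mutually impenetrable ideal Bose gases with a common chemical potential.

Because Eq.~(\ref{eq:loop}) has positive weights, $\alpha_{\rm c}$ and $\eta_{\rm c}$ could be computed by path-integral Monte Carlo without a sign problem.
It also remains to be determined how much of the droplet survives at the effective ranges available in experiments.

\appendix
\section{Zero-range limit of the two-channel model}
\label{appA}
Define $A_\sigma=\partial\psi_\sigma+img\,\psi_{\bar\sigma}^\dag\phi$.
The cross terms of $\sum_\sigma A_\sigma^\dag A_\sigma/2m$ reproduce the coupling in Eq.~(\ref{eq:H}).
Normal ordering the remaining term produces $mg^2(\Lambda/\pi)\phi^\dag\phi$, which is the resonant detuning.
The cutoff therefore drops out:
\begin{align}
\label{eq:sos}
H=\int dx\left[\frac1{2m}\sum_\sigma A_\sigma^\dag A_\sigma+\frac{\partial\phi^\dag\partial\phi}{4m}
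+\frac{mg^2}{2}\phi^\dag\phi\sum_\sigma\psi_\sigma^\dag\psi_\sigma\right]\ge0 .
\end{align}
We take the expectation value $Q_g$ of this expression as the definition of the renormalized model.

Let $\Psi^{(k)}$ be the component of a state with $k$ molecules.
For $Q_g$ to be finite, the delta functions in $A_\sigma\Psi$ must cancel.
This means that the jump of $\Psi^{(k)}$ across an $\uparrow\downarrow$ contact equals $mg\Psi^{(k+1)}$, up to a $g$-independent normalization factor.
The first term of Eq.~(\ref{eq:sos}) is then the atomic kinetic energy with these contact planes omitted.
For two atoms, this prescription gives back the resonance with $r_{\rm eff}=-4/(m^2g^2)$.

Fix $N_\uparrow$, $N_\downarrow$, and $L$, with Dirichlet or Neumann walls.
We claim that each eigenvalue of $Q_g$ tends to the corresponding eigenvalue of $Q$ as $g\to\infty$.

For the upper bound, take $\Psi^{(0)}$ smooth in each ordering sector, and zero near all Dirichlet boundaries and triple coincidences.
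Such functions are dense in the form domain of $Q$, because triple coincidences have codimension two and hence zero capacity.
Define $\Psi^{(k)}$ by the jump conditions.
These components and their sector-wise gradients are $O(g^{-k})$, and the last term of Eq.~(\ref{eq:sos}) vanishes.
Thus $Q_g[\Psi]\to Q[\Psi^{(0)}]$ and $\|\Psi\|\to\|\Psi^{(0)}\|$.

For the lower bound, note that $Q_g[\Psi]\ge Q[\Psi^{(0)}]$.
For normalized states of bounded energy, the Sobolev trace inequality bounds the jumps, so that $\|\Psi^{(k)}\|=O(1/g)$ for $k\ge1$.
The min-max principle now proves the claim.

We pass to the thermodynamic limit by dividing the line into cells.
Dirichlet cells holding $N$ atoms each, with $N$ even, bound the energy from above.
By Eq.~(\ref{eq:E0}), the ratio of the ground-state energy to the ideal-gas value $N\pi^2n^2/24m$ then has $\limsup_{g\to\infty}$ at most $12/N^2$.
Since $N$ is arbitrary and $H\ge0$, this ratio tends to zero.

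Similarly, Dirichlet and Neumann cells give
\begin{align}
\frac TL\ln\Xi_g^{\rm D}(L)\le P_{r_{\rm eff}}\le\frac TL\ln\Xi_g^{\rm N}(L).
\end{align}
By Fatou's lemma, $\liminf\Xi_g^{\rm D}(L)\ge\Xi(L)$, which gives the lower bound in Eq.~(\ref{eq:limit}) for both signs of $\mu$.
For $z<1$, dropping the jump conditions and the last term of Eq.~(\ref{eq:sos}) lowers all eigenvalues to those of a $g$-independent model, namely zero-range atoms plus ideal molecules.
Its Neumann partition function is finite, so $\Xi_g^{\rm N}\to\Xi^{\rm N}$ by dominated convergence.
The one-body Neumann and Dirichlet traces differ by exactly one.
Reflecting loops that touch a wall therefore have measure $\sum_kz^k/k$, and Eq.~(\ref{eq:mono}) gives $\Xi^{\rm N}(L)\le\Xi(L)/(1-z)^2$.
Letting $L\to\infty$ proves Eq.~(\ref{eq:limit}).

\section{Third-order virial coefficient}
\label{appB}
Place the gas in a harmonic trap of frequency $\Omega$, and put $x=\Omega/T$ and $\mathcal Z=1/[2\sinh(x/2)]$.
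The one-body partition function is $Z_1=2\mathcal Z$.
For two atoms, the Neumann and Dirichlet sectors supply the even and odd relative levels, each twice, so $Z_2=2\mathcal Z^2$.

For three atoms, the relative motion takes place in a wedge of angle $\pi/3$.
Its levels are $(2j+l+1)\Omega$ with $j=0,1,\dots$, where $l$ is the angular wave number (compare Ref.~\cite{Zinner}).
The two alternating sequences have $l=0,3,6,\dots$.
The two polarized sequences have $l=3,6,\dots$.
The other four have one boundary of each type, and $l=\frac32,\frac92,\dots$.
Summing these levels and including the center of mass gives $Z_3=\mathcal Z\coth(3x/4)/\sinh x$.

As $x\to0$, the coefficient of $z^j$ in $\ln\Xi$, divided by $Z_1$, tends to $b_j/\sqrt j$~\cite{Liu}.
Hence $b_2=0$, because $Z_2=Z_1^2/2$, and
\begin{align}
\frac{b_3}{\sqrt3}=\lim_{x\to0}\frac{Z_3-Z_1Z_2+Z_1^3/3}{Z_1}
=\lim_{x\to0}\left[\frac{\coth(3x/4)}{2\sinh x}-\frac1{6\sinh^2(x/2)}\right]
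=\frac23\left(\frac1{48}+\frac1{12}\right)=\frac5{72}.
\end{align}

\section{Excess pressure over the ideal Bose gas}
\label{appC}
From here on, $\lambda_T=1$ and $0<z\le1$.
Positive constants $c$ and $C$ may depend on $z$ but not on $L$.

We have $\ln X(\ell)=\sum_kz^k\vartheta_k/k$ with $\vartheta_k=\sum_{j\ge1}e^{-\pi kj^2/4\ell^2}$.
Poisson summation gives $\vartheta_k\ge\ell/\sqrt k-1/2$, and clearly $\vartheta_k\ge0$.
For $\ell\ge1/2$, comparison of the sum with an integral then yields
\begin{align}
\label{eq:X}
s_{\rm B}\ell-\ln X(\ell)\le\sum_{k\ge1}\frac1k\min\left(\frac12,\frac\ell{\sqrt k}\right)\le\frac32+\ln2\ell .
\end{align}
Using $X\ge1$ for $\ell<1/2$, we find that the Laplace transform of $X$ obeys
\begin{align}
\label{eq:Xhat}
t\hat X(t)\ge1-e^{-t/2}+\frac{t}{2}e^{-3/2}\int_{1/2}^\infty\frac{d\ell}{\ell}\,e^{-(t-s_{\rm B})\ell}.
\end{align}

Equation~(\ref{eq:laplace}) also holds for the ideal Bose gas, with a rod weight $\hat W_0$ that lacks the factor $2^K$.
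Thus $\hat W_0=t-1/\hat X$ for $t>s_{\rm B}$.
Every rod contains at least one cluster, so $\hat W\ge2\hat W_0$.
For $t>s$, the series~(\ref{eq:laplace}) converges, which requires $t>\hat W\ge2t-2/\hat X$.
Therefore
\begin{align}
t\hat X(t)<2\qquad\text{for all }t>s .
\end{align}
The right-hand side of Eq.~(\ref{eq:Xhat}) diverges as $t\downarrow s_{\rm B}$, and hence
\begin{align}
\delta(z)\equiv s(z)-s_{\rm B}(z)>0 .
\end{align}
The integral in Eq.~(\ref{eq:Xhat}) exceeds $\ln[2/(t-s_{\rm B})]-0.578$.
For $z=1$ and $t=2.62$, where $s_{\rm B}=2.61237\ldots$, this gives $t\hat X(t)>2.18$.
Thus $\eta_{\rm c}\ge2.62$.

\section{Size of the clusters}
\label{appD}
We first show that replacing a moving boundary by a static one has a bounded cost.
Let $\mathcal S$ be the class of loops that lie to the right of a point $y$ at all times $\tau+\mathbb Z$, but reach $y$ at some other time.
By time-translation invariance we may take $\tau=0$.
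Integrating over the starting point of the loop and reflecting gives
\begin{align}
\rho_z(\mathcal S)=\sum_k\frac{z^k}{k^{3/2}}\,\mathbb E\Big[\max_{0\le t\le k}B_t-\max_{j=0,\dots,k}B_j\Big],
\end{align}
where $B$ is a Brownian bridge of duration $k$ with variance $t(k-t)/2\pi k$.
The reflection principle gives $\mathbb E\max_tB_t=\sqrt k/4$.
For exchangeable increments, the Kac-Spitzer identity~\cite{Spitzer} states that $\mathbb E\max_jB_j=\sum_{j=1}^k\mathbb E[\max(B_j,0)]/j$.
Thus
\begin{align}
\mathbb E\max_jB_j=\frac1{2\pi\sqrt k}\sum_{j=1}^k\sqrt{\frac{k-j}{j}}
\ge\frac1{2\pi\sqrt k}\left(\frac{\pi k}2-2\sqrt k\right)=\frac{\sqrt k}4-\frac1\pi .
\end{align}
It follows that $\rho_z(\mathcal S)\le\kappa\equiv\zeta(3/2)/\pi$, even at $z=1$.

Now reveal the clusters $\mathcal C_1,\mathcal C_2,\dots$ from left to right.
Let $\mathcal C_j$ contain $M_j$ atoms, and let it reach its rightmost point $y_j$ at time $\tau_j$.
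Put $y_0=0$ and $u_j=\lceil y_j-y_{j-1}\rceil$, with $u_j=M_j=0$ if there is no $j$th cluster.
We write $\mathbb P^{(j)}$ for $\mathbb P_L$ conditioned on $\mathcal C_1,\dots,\mathcal C_j$.

Under $\mathbb P^{(j)}$, the remaining loops follow Eq.~(\ref{eq:loop}) on the class $\mathcal R_j$ of loops to the right of $\mathcal C_j$.
This class contains every loop in $(y_j,L)$, and its other members belong to $\mathcal S$ for $(y,\tau)=(y_j,\tau_j)$.
By Eq.~(\ref{eq:mono}),
\begin{align}
\label{eq:cut}
\Xi(L-y_j)\le\Xi[\mathcal R_j]\le e^{2\kappa}\,\Xi(L-y_j).
\end{align}
Hence $\mathcal C_j$ is the last cluster of its rod with conditional probability at least $e^{-2\kappa}$.
Whether it is last is known once $\mathcal C_{j+1}$ is revealed.
The number $J$ of clusters in the first rod therefore satisfies
\begin{align}
\label{eq:J}
\mathbb P_L(J>j)\le(1-e^{-2\kappa})^j .
\end{align}

If $u_{j+1}=u$, all atoms of $\mathcal C_{j+1}$ lie in $(y_j,y_j+u]$ at time $\tau_j$.
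Let $Y_M(u)$ be the ideal Bose weight of all $M$-atom configurations with this property.
Its generating function is
\begin{align}
\ln\sum_Mx^MY_M(u)=\sum_k\frac{x^k}{k}{\rm Tr}\,G_u^k,\qquad {\rm Tr}\,G_u^k\le\frac u{\sqrt k},
\end{align}
where $G_u$ is the kernel $e^{-\pi(x_1-x_2)^2}$ restricted to an interval of length $u$.
Applying Eq.~(\ref{eq:cut}) to $\mathcal R_j$ and $\mathcal R_{j+1}$, and then supermultiplicativity, we obtain
\begin{align}
\label{eq:step}
\mathbb P^{(j)}(u_{j+1}=u,M_{j+1}=M)
\le2z^MY_M(u)\,\frac{e^{2\kappa}\,\Xi(L-y_j-u+1)}{\Xi(L-y_j)}
\le\frac{2e^{2\kappa}z^MY_M(u)}{\Xi(u-1)} .
\end{align}
Here $\sum_Mz^MY_M(u)\le e^{s_{\rm B}u}$, while Eq.~(\ref{eq:s}) gives $\Xi(u-1)\ge c_\epsilon e^{(s-\epsilon\delta)u}$ for any $\epsilon>0$.
Consequently,
\begin{align}
\label{eq:u}
\mathbb P^{(j)}(u_{j+1}=u)\le Ce^{-\delta u/2}.
\end{align}

At $z=1$ we also need the dependence on $M$.
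We claim that $\|G_u\|\le e^{-w}$, where $w=\pi/[4(u+1)^2]$.
Center the interval at the origin and take $F(x)=\cos px$ with $p=\pi/(u+1)$, which is positive on the interval.
On the whole line, $F$ is an eigenfunction of the kernel with eigenvalue $e^{-w}$.
At a distance $v$ outside the interval,
\begin{align}
F=\sin(p/2-pv)\ge p\,(1/\pi-v).
\end{align}
For any $d\ge0$, the mean of $v>0$ under the weight $e^{-\pi(v+d)^2}$ is at most its value $1/\pi$ at $d=0$.
The exterior thus makes a nonnegative contribution, so that $G_uF\le e^{-w}F$.
Schur's test proves the claim.

Choose $x=e^{(1-\epsilon)w}$ and $k_0=(u+1)^2$.
For $k\le k_0$ we have $x^k\le1+2kw$, and these terms of the generating function sum to at most $\zeta(3/2)u+\pi$.
For $k>k_0$ we have ${\rm Tr}\,G_u^k\le e^{-(k-k_0)w}$, and these terms sum to at most $4e^{\pi/4}/\pi\epsilon$.
Hence $Y_M(u)\le C_\epsilon e^{\zeta(3/2)u-(1-\epsilon)wM}$.
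Equation~(\ref{eq:step}) then gives, for $z=1$,
\begin{align}
\label{eq:uM}
\mathbb P^{(j)}(u_{j+1}=u,M_{j+1}=M)&\le C_\epsilon\,e^{-(1-\epsilon)I(u+1,M)},\\
\label{eq:M}
\mathbb P^{(j)}(M_{j+1}=M)&\le C\,e^{-3\theta M^{1/3}/4}.
\end{align}
The second line follows from the first with $\epsilon=1/8$, because $\frac78I\ge\frac34\theta M^{1/3}+\frac18\delta u$.

\section{Equation of state}
\label{appE}
The first rod ends at $y_J\le u_1+\dots+u_J$.
For $\epsilon>0$, Eq.~(\ref{eq:J}) and the exponential Markov inequality applied with Eq.~(\ref{eq:u}) give
\begin{align}
\mathbb P_L(y_J>x)\le(1-e^{-2\kappa})^{\lfloor\epsilon x\rfloor}+C^{\epsilon x}e^{-\delta x/4}.
\end{align}
For small $\epsilon$ this is at most $Ce^{-cx}$.
Take $L=x+2$, and consider the configurations that consist of one rod with left end in $(0,1)$ and length in $(x,x+1]$.
Their total weight is at most $Ce^{-cx}\Xi(x+2)\le Ce^{(s-c)x}$.
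Therefore $\hat W(t,z)$ is finite and continuous for $t>s-c$.
The series~(\ref{eq:laplace}) converges exactly when $\hat W<t$, and by Eq.~(\ref{eq:s}) it converges for $t>s$ and diverges for $t<s$.
This proves Eq.~(\ref{eq:eos}), whose root is unique because $\hat W$ decreases with $t$.

By Eq.~(\ref{eq:eos}), multiplying the rod weights by $e^{-s\ell}/s$ gives a probability law.
Lay down independent gaps and rods alternately on the half-line, with rods drawn from this law and gaps exponentially distributed with mean $1/s$.
Let $D$ be the length of a gap plus the following rod, and let $\langle\cdots\rangle$ denote averages.
The probability that $L$ falls in a gap, with a given configuration to its left, is $e^{-sL}$ times the weight~(\ref{eq:loop}).
Hence $\mathbb P_L$ is this process conditioned on $L$ falling in a gap.
The renewal theorem~\cite{Feller} gives
\begin{align}
\label{eq:renewal}
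\lim_{L\to\infty}e^{-sL}\,\Xi(L)=\frac1{s\langle D\rangle}>0 .
\end{align}

The law of the first gap and rod under $\mathbb P_L$ has density $e^{sD}\Xi(L-D)/\Xi(L)\to1$ relative to the independent law.
Uniform moment bounds under $\mathbb P_L$ therefore carry over by Fatou's lemma.
In particular, $D$ and $J$ have exponential moments.
At $z=1$, Eqs.~(\ref{eq:J}) and~(\ref{eq:M}) show that all moments of the atom number $M=\sum_{j\le J}M_j$ of a rod are finite, since
\begin{align}
\|M\|_q\le\sum_j\|M_j\|_{2q}\,\mathbb P_L(J\ge j)^{1/2q}\le C_q .
\end{align}

For $z<1$, $\hat W$ is finite at $(s(z)-c/2,\,z)$ and at $(s(1),1)$.
By H\"older's inequality it is finite on the segment joining these points in the $(t,\ln z)$ plane, and thus at a point with $t<s(z)$ and fugacity above $z$.
It is therefore analytic near $(s(z),z)$.
Since $\partial_t(t-\hat W)\ge1$, the implicit function theorem shows that $s(z)$ is analytic.
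Differentiating Eq.~(\ref{eq:eos}) gives
\begin{align}
\label{eq:n}
n=\frac{\langle M\rangle}{\langle D\rangle},\qquad
z\frac{dn}{dz}=\frac{\langle(M-nD)^2\rangle}{\langle D\rangle}>0 .
\end{align}

By Eq.~(\ref{eq:s}), $s(z)$ is a supremum of continuous increasing functions, so $s(z)\to s(1)=\eta_{\rm c}$ as $z\to1$.
At $z=1$, the Cauchy-Schwarz inequality gives $\langle M^2e^{cD}\rangle<\infty$ for small $c$.
By dominated convergence, both expressions in Eq.~(\ref{eq:n}) tend to their finite positive values at $z=1$.
This proves (i), with $\alpha_{\rm c}=\langle M\rangle/\langle D\rangle$ evaluated at $z=1$.

\section{The condensed droplet}
\label{appF}
Set $z=1$ and let $\mathcal N$ be the total number of atoms.
The canonical ensemble is $\mathbb P_L$ conditioned on $\mathcal N=N$, and $Z_{N,L}=\Xi(L)\,\mathbb P_L(\mathcal N=N)$.

{\it Lower bound.}
Let $Z^{\rm B}_M(\ell)$ be the canonical ideal Bose partition function.
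Adding particles to the lowest level gives $Z^{\rm B}_M\ge e^{-\pi M/4\ell^2}Z^{\rm B}_{M'}$ for all $M'\le M$.
At $z=1$ the mean number of bosons is at most $\sum_j4\ell^2/\pi j^2=2\pi\ell^2/3$.
For $M\ge4\pi\ell^2/3$, Markov's inequality thus gives $\sum_{M'\le M}Z^{\rm B}_{M'}\ge X/2$, and so
\begin{align}
\label{eq:ZB}
Z^{\rm B}_M(\ell)\ge\frac{X(\ell)}{2(M+1)}\,e^{-\pi M/4\ell^2}.
\end{align}
Divide the box at $L-\ell_*$.
By the law of large numbers for rods and Eq.~(\ref{eq:renewal}), at least half of the weight $\Xi(L-\ell_*)$ comes from configurations with $n_{\rm c}L+o(L)$ atoms.
Put the remaining $N_0+o(L)$ atoms in the interval of length $\ell_*$ and use $2^K\ge1$ there.
Equations~(\ref{eq:X}), (\ref{eq:renewal}), and~(\ref{eq:ZB}) give
\begin{align}
\label{eq:lower}
\mathbb P_L(\mathcal N=N)\ge e^{-I(\ell_*,N_0)-o(L^{1/3})}=e^{-\theta N_0^{1/3}-o(L^{1/3})}.
\end{align}
We call an event negligible if its intersection with $\{\mathcal N=N\}$ has probability smaller than this by a factor $e^{-cL^{1/3}}$.

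{\it Upper bound.}
Fix a small $\epsilon>0$.
Call a cluster small if $M_j\le M_0$, medium if $M_0<M_j\le\gamma L$, and large otherwise.
We choose $M_0$ large first, and then $\gamma$ small.

The small clusters of a rod hold at most $M_0J$ atoms, a variable with an exponential moment.
Their mean density tends to $n_{\rm c}$ as $M_0\to\infty$.
By Cram\'er's theorem for the independent rods and Eq.~(\ref{eq:renewal}), the small clusters hold $n_{\rm c}L\pm\epsilon L$ atoms in total, except with probability $Ce^{-cL}$.

For medium clusters put $t=\frac12\theta(\gamma L)^{-2/3}$, so that $tM_j\le\frac12\theta M_j^{1/3}$.
By Eq.~(\ref{eq:M}), the conditional expectation of $\exp(tM_j{\bf 1}_{\rm medium})$ is at most
\begin{align}
1+Ct\sum_{M>M_0}Me^{-\theta M^{1/3}/4}\le e^{t\epsilon L/2N},
\end{align}
provided that $M_0$ is large, independently of $\gamma$ and $L$.
When $\mathcal N=N$ there are at most $N$ clusters.
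Iterating the bound $N$ times, we find that $\mathcal N=N$ with more than $\epsilon L$ atoms in medium clusters has probability at most
\begin{align}
e^{-t\epsilon L/2}=\exp\left(-\tfrac14\theta\epsilon\gamma^{-2/3}L^{1/3}\right).
\end{align}
This is negligible for small $\gamma$.

Apart from negligible events, the large clusters therefore hold $N_0\pm2\epsilon L$ atoms.
Their number is bounded by $N/\gamma L$, so there are only polynomially many choices of their labels $j$ and values $(u_j,M_j)$.
By Eq.~(\ref{eq:uM}), each choice has probability at most $Ce^{-(1-\epsilon)\Sigma}$, where
\begin{align}
\label{eq:Sigma}
\Sigma=\sum_{\rm large}I(u_j+1,M_j)\ge\theta\sum_{\rm large}M_j^{1/3}
\ge\theta\,\frac{N_0-2\epsilon L}{M_{\max}^{2/3}},\qquad M_{\max}\le N_0+2\epsilon L .
\end{align}
Since $\epsilon$ is arbitrary, this matches Eq.~(\ref{eq:lower}) and proves Eq.~(\ref{eq:Z}).

Moreover, Eq.~(\ref{eq:Sigma}) allows $\Sigma/\theta N_0^{1/3}\to1$ as $\epsilon\to0$ only if $M_{\max}/N_0\to1$.
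Because $I(\ell,N_0)$ has its unique minimum at $\ell_*$, the largest cluster must then also have $u_j/\ell_*\to1$.
Any fixed relative deviation from these values raises $\Sigma$ above $\theta N_0^{1/3}$ by a fixed fraction, and is negligible once $\epsilon$ is small enough.
The remaining large clusters hold $o(L)$ atoms in total, and each medium or small cluster holds at most $\gamma L$ atoms, with $\gamma$ arbitrarily small.

{\it Extent of the droplet.}
The largest cluster $\mathcal C_j$ always lies to the left of $y_j$, and at time $\tau_{j-1}$ it lies to the right of $y_{j-1}$.
Consider the loops in $(0,L)$ that move by more than $L^{1/4}$ within one period.
Their measure is at most $CL^2e^{-cL^{1/2}}$.
Indeed, the exceptional period has a Gaussian cost, its starting point gives a factor $L$, and the Dirichlet propagator summed over the remaining windings is at most $CL$.
By Eq.~(\ref{eq:mono}), the presence of such a loop is negligible.
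At all times, $\mathcal C_j$ is thus confined to an interval of length $u_j+O(L^{1/4})=\ell_*[1+o(1)]$.

{\it Equal populations.}
Given the loops, even clusters have $N_\uparrow-N_\downarrow=0$, and odd clusters contribute $\pm1$ independently with equal probability.
For even $N$, the conditional probability of $N_\uparrow=N_\downarrow$ is therefore at least $1/(N+1)$.
Imposing this condition changes all the estimates by at most a polynomial factor, which completes the proof of (iii).

\end{document}
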